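\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kb}{\bar\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\per}{\mathrm{per}}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Relaxation and pulsation of a spherical bubble]{A short proof of thermal relaxation and stable periodic pulsation of a spherical bubble in an incompressible liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Prosperetti's model of a heat-conducting spherical gas bubble in an incompressible liquid. Lai and Weinstein obtained an explicit decay rate for the linearized flow, and showed that a small time-periodic far-field pressure produces exponentially stable periodic pulsations. We give a shorter proof of both results, which quotes only standard linear theory.

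With the logarithm of the temperature as the unknown, the linearized operator is a bounded perturbation of a self-adjoint one, and the periodic solution is found by Fourier series. A strict Lyapunov function and the maximum principle replace the nonlinear H\"older theory. The decay rate is not degraded by the forcing, and the initial perturbation need not be small.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction; the model and main results}

A gas bubble displaced from equilibrium in a liquid oscillates. If the liquid is incompressible, no sound is radiated, and the motion is damped by viscosity and by the flow of heat through the bubble wall. A polytropic law for the gas misses the second mechanism. Prosperetti's model \cite{P} retains it: the gas pressure is uniform in space, but the density and temperature are not.

For an inviscid liquid, Biro and Vel\'azquez \cite{BV} proved local well-posedness in H\"older spaces and Lyapunov stability of the equilibria. Lai and Weinstein \cite{LW1} proved exponential stability by a center manifold analysis, which Hao, Luo and Yang \cite{HLY} extended to a liquid of finite volume. In \cite{LW}, Lai and Weinstein refined the linear decay rate and constructed stable pulsating bubbles under periodic forcing. Their proof uses infinite matrices acting on Dirichlet coefficients, the Laplace transform, and a Poincar\'e map built on the H\"older theory of \cite{BV,LW1}. The purpose of this article is to prove the two main results of \cite{LW} directly.

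\subsection{The model}
The gas density $\rho(r,t)$, the radius $R(t)$ and the gas pressure $p(t)$ satisfy
\begin{subequations}\label{model}
\begin{align}
\partial_t\rho&=\frac{\kappa}{c_p}\Delta\log\rho+\frac{\dot p}{\gamma p}\Big(\frac r3\,\partial_r\rho+\rho\Big),\qquad 0\le r\le R(t),\label{ma}\\
\dot R&=-\frac\kappa{c_p}\frac{\partial_r\rho(R,t)}{\rho(R,t)^2}-\frac{R\dot p}{3\gamma p},\label{mb}\\
p&=\mathscr R_gT_\infty\rho(R,t)=p_{\infty,*}+\psi(t)+\frac{2\sigma}R+4\mu_l\frac{\dot R}R+\rho_l\Big(R\ddot R+\frac32\dot R^2\Big).\label{mc}
\end{align}
\end{subequations}
The adiabatic constant is $\gamma>1$. The surface tension $\sigma$ and the viscosity $\mu_l$ are nonnegative, and the other constants are positive. The forcing $\psi$ belongs to $L^\infty(\T)$, where $\T=\R/(2\pi/\omega)\mathbb Z$. For $\psi=0$, the equilibrium of mass $M$ is given by
\[
\tfrac{4\pi}3\rho_*R_*^3=M,\qquad p_*=\mathscr R_gT_\infty\rho_*=p_{\infty,*}+2\sigma/R_*,
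\]
and it depends smoothly on $M>0$.

Put $\bar\rho(y,t)=\rho(R(t)|y|,t)$ for $y$ in the unit ball $B\subset\R^3$. We measure a state $\mathbf s=(\bar\rho,R,\dot R)$ by
\begin{equation}\label{norm}
\|\mathbf s\|=\|\bar\rho\|_{L^2(B)}+|\bar\rho(1)|+|R|+|\dot R|.
\end{equation}
For $K>2$, let $\D_K$ be the set of states with $\bar\rho\in C^1(\overline B)$ positive and
\[
M,\ R,\ \bar\rho(1)\in[K^{-1},K],\qquad \|\bar\rho\|_{L^2(B)}+|\dot R|\le K,
\]
where $M$ is the mass of the state.

\subsection{Summary of the main results}

(I) \emph{Linear asymptotic stability.} Theorem \ref{thm-lin} shows that the linearized flow at fixed mass decays like $e^{-\beta t}$. The rate $\beta$ is explicit and is at least that of \cite[Theorem 4.1]{LW}.

(II) \emph{Periodic pulsations and their nonlinear stability.} Fix any $K$ and let $\psi$ be small. Theorem \ref{thm-main} shows that data in $\D_K$ generate global solutions, which converge at the rate $e^{-\beta t}$ to the periodic solution of the same mass. Remark \ref{rmk-compare} explains how this gives \cite[Theorem 5.3]{LW}. For $\psi=0$ the number $K$ is unrestricted, which answers the question on large radial perturbations raised in \cite[\S1.3]{LW}.

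Several ingredients come from earlier work. The formulation by a temperature equation on a fixed ball goes back to \cite{PCC}. The energy $E$ in Section \ref{sec-energy} is that of \cite{BV,LW1}, and the inner product in Section \ref{sec-lin} comes from the linearized energy of \cite[\S3]{LW}. The characteristic equation, and the idea of taking its imaginary part, are in \cite[Appendix B]{LW}. Adding mixed terms to an energy is the usual device of hypocoercivity \cite{V}. Deducing stability from a weighted maximal regularity estimate is also standard \cite{L,PSZ}.

\subsection{Structure of the paper}
Section \ref{sec-form} reformulates the model, and Section \ref{sec-lin} treats its linearization. Section \ref{sec-per} constructs the periodic solution and proves its stability; its first two subsections contain the whole perturbative argument. Section \ref{sec-energy} supplies global existence and enlarges the basin of attraction to $\D_K$. Appendix \ref{app} locates the eigenvalues.

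\subsection{Notation and conventions}
Functions on $B$ are radial. We write $\av g$ for the average of $g$ over $B$, and $\|g\|_r=\av{|g|^r}^{1/r}$.

Let $Q=B\times(0,t_1)$. The parabolic Sobolev space $W^{2,1}_6(Q)$ embeds compactly in $C([0,t_1];C^1(\overline B))$ \cite[Ch.~II]{LSU}. A \emph{solution} on $[0,t_1]$ has $\bar\rho>0$, $R>0$, $\bar\rho\in W^{2,1}_6(Q)$, and $p,\dot R$ Lipschitz, and it satisfies \eqref{model} almost everywhere. This includes the classical solutions of \cite{BV,LW}.

We use two facts about $\mathcal P=\partial_t-a\Delta-\mathbf v\cdot\nabla$, where $a\in C(\overline Q)$, $\Lambda^{-1}\le a\le\Lambda$ and $|\mathbf v|\le\Lambda$.
\begin{enumerate}
\item[(P1)] \emph{Maximum principle.} Suppose $\nabla a$ is bounded. If $u\in W^{2,1}_6(Q)$ is nonpositive on the parabolic boundary and $\mathcal Pu\le0$ on $\{u>0\}$, then $u\le0$. (Multiply by $u_+$ and apply Gronwall's lemma.)
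\item[(P2)] \emph{Solvability.} Let $|g|\le\Lambda$, and let $u_0\in C^2(\overline B)$ vanish on $\partial B$. Then $\mathcal Pu=g$, $u|_{\partial B}=0$, $u(0)=u_0$ has a unique solution in $W^{2,1}_6(Q)$. Its norm is bounded in terms of $\Lambda,t_1,u_0$ and the modulus of continuity of $a$ \cite[Theorem IV.9.1]{LSU}. A H\"older norm of $u$ on $\overline Q$ is bounded in terms of $\Lambda,t_1,u_0$ alone (Krylov--Safonov; see \cite[Ch.~VII]{Li}).
\end{enumerate}

\section{The dynamics as a quasilinear system on the unit ball}\label{sec-form}

Let $M$ be the initial mass. In the proofs, $\bar\rho,R,p$ are measured in units of $\rho_*,R_*,p_*$, so that $\bar\rho(1,t)=p(t)$. Set $\vt=1-1/\gamma$ and
\[
\kb=\frac{\kappa}{c_p\rho_*R_*^2},\quad \Omega=\frac{p_*}{\rho_lR_*^2},\quad s=\frac{2\sigma}{\rho_lR_*^3},\quad \nu=\frac{2\mu_l}{\rho_lR_*^2},\quad f=\frac{\psi}{\rho_lR_*^2}.
\]
Note that $0\le s<\Omega$. Our unknown is $W=(w,x,z)$, where
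\[
w=\log(\bar\rho/p),\qquad x=\log R,\qquad z=R\dot R.
\]
Thus $e^{-w}$ is the gas temperature divided by $T_\infty$.

\begin{proposition}\label{prop-form}
The system \eqref{model} is equivalent to
\begin{subequations}\label{sys}
\begin{align}
w_t&=d\,(e^{-w}\Delta w-q\,y\cdot\nabla w)+3(\gamma-1)(dq+\dot x),\qquad w|_{\partial B}=0,\label{sa}\\
\dot x&=e^{-2x}z,\label{sb}\\
\dot z&=\Omega(p-1)+s(1-e^{-x})-e^{-2x}(2\nu z+\tfrac12z^2)-f,\label{sc}
\end{align}
\end{subequations}
where $p=e^{-3x}/\av{e^w}$, $d=\kb e^{-2x}/p$ and $q=\partial_rw(1,t)=\frac13\av{\Delta w}$.
\end{proposition}

\begin{proof}
Equation \eqref{mc} is \eqref{sc}. Equations \eqref{ma} and \eqref{mb} read
\begin{equation}\label{two}
w_t=de^{-w}\Delta w+\Big(\dot x+\frac{\dot p}{3\gamma p}\Big)y\cdot\nabla w-\vt\frac{\dot p}p,\qquad \dot x+\frac{\dot p}{3\gamma p}=-dq.
\end{equation}
Given the second of these, the first is \eqref{sa}. Multiply \eqref{sa} by $e^w$ and average, using $\av{y\cdot\nabla e^w}=3-3\av{e^w}$. This gives
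\[
\frac{d}{dt}\log\big(R^3p\av{e^w}\big)=\frac{\dot p}p+3\gamma(dq+\dot x).
\]
So the second equation in \eqref{two} says that the normalized mass $R^3p\av{e^w}$ keeps its initial value $1$.
\end{proof}

By \eqref{two}, the entropy variable $V=w+\vt\log p$ solves a homogeneous equation:
\begin{equation}\label{V}
\mathcal PV=0,\quad V|_{\partial B}=\vt\log p,\qquad\text{where }\mathcal P=\partial_t-d\,(e^{-w}\Delta-q\,y\cdot\nabla).
\end{equation}
Hence, by (P1),
\begin{equation}\label{max}
\|w(t)\|_\infty\le\|w(t_0)\|_\infty+2\vt\max_{[t_0,t]}|\log p|,\qquad t\ge t_0.
\end{equation}

We shall use the spaces
\[
X_0=L^2\times\R^2,\quad X_1=H^1_0\times\R^2,\quad X_2=(H^2\cap H_0^1)\times\R^2,\quad Z=(H^1_0\cap L^\infty)\times\R^2 .
\]
Since $B\subset\R^3$, we have $X_2\subset Z$. With $\mathbf e=(0,0,1)$, the system \eqref{sys} takes the form
\begin{equation}\label{abs}
\dot W=L(W)W-f\mathbf e,
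\end{equation}
where $(W,M)\mapsto L(W)$ is smooth from $Z\times(0,\infty)$ to $\mathcal L(X_2,X_0)$. Indeed, in \eqref{sa} the coefficient $de^{-w}\in L^\infty$ of $\Delta w$ and the coefficient $d(3(\gamma-1)-y\cdot\nabla w)\in L^2$ of $q$ are smooth functions of $W\in Z$. The remaining terms of \eqref{sys}, apart from $f$, are smooth scalar functions $g$ on $Z$ with $g(0)=0$, and $g(W)=\big(\int_0^1g'(\tau W)\,d\tau\big)W$.

\section{Exponential time-decay of the linearized flow}\label{sec-lin}

The linearization at equilibrium is $\dot W=LW$, where $L=L(0)$ has domain $X_2$ and
\[
LW=\Big(\kb\big(\Delta w+(\gamma-1)\av{\Delta w}\big)+3(\gamma-1)z,\ \ z,\ \ \Omega\zeta+sx-2\nu z\Big).
\]
Here $\zeta=-3x-\av w$ is the linearized pressure. This is the mass-constrained linear system of \cite[\S2]{LW}, whose variables $u$, $\varrho$, $\mathcal R$ are $\rho_*w$, $\rho_*(w+\zeta)$, $R_*x$.

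Put $\lambda_j=\pi^2j^2\kb$ and $\theta=(\Omega-s)/\big(\Omega-s+\vt(2\Omega+s)\big)\in(0,1)$. Define
\begin{equation}\label{beta}
\beta=\min\{\theta\lambda_1,\sqrt{2\Omega},\beta_1\},\qquad
\beta_1=\begin{cases}\nu+4\vt\Omega\kb\sum_{j\ge1}(\lambda_j^2+2\Omega)^{-1},&\nu^2\le2\Omega,\\[2pt] \nu-\sqrt{\nu^2-2\Omega},&\nu^2>2\Omega.\end{cases}
\end{equation}
Then $\beta$ is a positive continuous function of $M$. It is at least the rate of \cite[Theorem 4.1]{LW}; see Section \ref{app-compare}.

\begin{theorem}\label{thm-lin}
The operator $L$ generates an analytic semigroup on $X_0$, and $\|e^{tL}\|\le Ce^{-\beta't}$ for some $\beta'>\beta$. In particular, all data in $X_0$ give a unique global solution of the linearized system, and it is $O(e^{-\beta t})$ in $X_0$.
\end{theorem}

\begin{proof}
Since $\vt<1$, the expression $\av{ww'}-\vt\av w\av{w'}+xx'+zz'$ is an equivalent inner product $(W,W')$ on $X_0$. Define
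\[
\mathcal HW=\big(-\kb(\Delta w+(\gamma-1)\av{\Delta w}),\,x,\,z\big).
\]
Because $\gamma\vt=\gamma-1$, we have $(\mathcal HW,W')=\kb\av{\nabla w\cdot\nabla w'}+xx'+zz'$ on $X_2$. Moreover $\mathcal H$ maps $X_2$ onto $X_0$. So $\mathcal H$ is positive and self-adjoint with compact inverse.

The operator $L+\mathcal H$ is bounded on $X_0$. Therefore $-L$ is sectorial with compact resolvent. By Lemma \ref{lem-eig}, all eigenvalues of $L$ have $\Re\tau<-\beta$, and only finitely many lie in any right half-plane. The growth bound of an analytic semigroup equals its spectral bound \cite[\S1.3]{H}, and the theorem follows.
\end{proof}

In particular $\|(i\eta-L)^{-1}\|_{X_0\to X_0}\le C/(1+|\eta|)$ for real $\eta$. The graph norm of $L$ is equivalent to the norm of $X_2$, so
\begin{equation}\label{res}
\|(i\eta-L)^{-1}\|_{X_0\to X_2}+(1+|\eta|)\,\|(i\eta-L)^{-1}\|_{X_2\to X_2}\le C.
\end{equation}

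\begin{lemma}\label{lem-weight}
If $U\in L^2(0,t_1;X_2)\cap H^1(0,t_1;X_0)$ and $\dot U=LU+G$, then
\[
\sup_{[0,t_1]}\|e^{\beta t}U\|_{X_1}+\|e^{\beta t}U\|_{L^2(X_2)}\le C\big(\|U(0)\|_{X_1}+\|e^{\beta t}G\|_{L^2(X_0)}\big).
\]
The constant is independent of $t_1$, and is uniform for $M$ in compact sets.
\end{lemma}

\begin{proof}
Let $\hat U=e^{\beta t}U$. Duhamel's formula, Theorem \ref{thm-lin} and Young's convolution inequality bound $\|\hat U\|_{L^2(X_0)}$ by the right side. The same bound then holds for $J=(L+\mathcal H+\beta)\hat U+e^{\beta t}G$. Pairing $\partial_t\hat U+\mathcal H\hat U=J$ with $\mathcal H\hat U$ gives
\[
\frac d{dt}(\mathcal H\hat U,\hat U)+(\mathcal H\hat U,\mathcal H\hat U)\le(J,J),
\]
and we integrate. A small change of $M$ changes $L+\beta$ by a small element of $\mathcal L(X_2,X_0)$, which the left side of the estimate absorbs. This gives the uniformity.
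\end{proof}

\section{Energy dissipation and global well-posedness}\label{sec-energy}

In this section we consider solutions that start in $\D_K$. The constants $c,C>0$ depend only on $K$ and the physical parameters.

\subsection{Three identities}
Put
\[
b=R^3p,\qquad S=Rp^{1/(3\gamma)},\qquad n=R^3\bar\rho=be^w=S^3e^V.
\]
Then $\av n=1$ and $n|_{\partial B}=b$. By \eqref{two} and \eqref{V}, $\dot S/S=-dq$ and
\begin{equation}\label{n}
n_t=\kb R\,\Delta w+(\dot S/S)\operatorname{div}(yn).
\end{equation}
Define $\Pi(x)$ by $\Pi(0)=0$ and $\Pi'(x)=(\Omega-s)e^{3x}+se^{2x}-\Omega$. Then $\Pi'(0)=0$, $\Pi''>0$, and $\Pi\to\infty$ as $|x|\to\infty$. The energy is the following sum of nonnegative terms:
\[
E=\frac12Rz^2+\Pi(x)+\frac\Omega{3\vt}\Big(\av{n\log n}+\frac{b-1-\log b}\gamma\Big).
\]

\begin{lemma}\label{lem-id}
Let $D=\|\nabla w\|_2$, and let $k$ be a constant. Then
\begin{align}
\dot E&=-\frac{\Omega\kb}{3\vt}RD^2-R^3\dot x\,(2\nu\dot x+f),\label{id1}\\
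\frac d{dt}\big(S^2\av{|y|^2n}\big)&=6\kb RS^2\av w,\label{id2}\\
\frac d{dt}\big(S^3\av{(e^V-k)_+^2}\big)&\le0\qquad\text{while }p^\vt\le k.\label{id3}
\end{align}
\end{lemma}

\begin{proof}
Test \eqref{n} with $w=\log n-\log b$. Since $\av{n_t}=0$,
\[
\frac d{dt}\av{n\log n}=-\kb RD^2-3(b-1)\frac{\dot S}S=-\kb RD^2-(b-1)\Big(3\vt\dot x+\frac{\dot b}{\gamma b}\Big).
\]
By \eqref{sc}, $\frac d{dt}\big(\frac12Rz^2+\Pi\big)=\Omega(b-1)\dot x-R^3\dot x(2\nu\dot x+f)$. These two relations give \eqref{id1}. Testing \eqref{n} with $|y|^2-1$ gives \eqref{id2}.

Finally, $(e^V)_t=dp^\vt\Delta w+(\dot S/S)\,y\cdot\nabla e^V$. Test this with $(e^V-k)_+$, which vanishes on $\partial B$. The diffusion term is nonpositive, and the drift term is cancelled by the derivative of $S^3$.
\end{proof}

\subsection{A strict Lyapunov function}

\begin{proposition}\label{prop-E}
There is $A_K>0$ such that, if $\|\psi\|_\infty<A_K$, then $E(t)\le Ce^{-ct}+C\|\psi\|_\infty$ as long as the solution exists.
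\end{proposition}

\begin{proof}
On $\D_K$ we have $E\le E_K$ for some constant $E_K$. Consider an initial time interval on which $E\le4E_K+1$. There $x$, $z$ and $\log b$ are bounded. Hence so are $\log p$ and $\log S$, and \eqref{id3} gives $\|n\|_2\le C$.

By the H\"older and Sobolev inequalities, $\|e^w-1\|_{3/2}\le\|w\|_6\|1+e^w\|_2\le CD$. Since $b-1=-b\av{e^w-1}$, it follows that $|b-1|+\|n-1\|_{3/2}\le CD$. By Jensen's inequality $\av{\log n}\le0$, so
\[
\av{n\log n}\le\av{(n-1)\log n}=\av{(n-1)w}\le CD^2.
\]
Together with Pinsker's inequality $\|n-1\|_1^2\le2\av{n\log n}$, this yields
\begin{equation}\label{equiv}
c\big(x^2+z^2+(b-1)^2+\|n-1\|_1^2\big)\le E\le C(x^2+z^2+D^2).
\end{equation}

To recover dissipation in $x$ and $z$, use
\[
h=S^2\av{|y|^2n}-\tfrac35R^{2\vt}=R^{2\vt}\big(b^{2/(3\gamma)}\av{|y|^2n}-\av{|y|^2}\big).
\]
We have $|h|\le C(|b-1|+\|n-1\|_1)\le C\min\{D,\sqrt E\}$. By \eqref{id2} and \eqref{sc},
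\[
\dot h=-\tfrac{6\vt}5R^{2\vt-2}z+O(D),\qquad \dot z=-R^{-3}\Pi'(x)+O(D+|z|+|f|).
\]
Since $x\Pi'(x)\ge cx^2$, we obtain
\begin{align*}
\tfrac d{dt}(hz)&\le-cz^2+CD(|x|+|z|+D)+C|f|,\\
\tfrac d{dt}(xz)&\le-cx^2+C(z^2+D^2+|f|).
\end{align*}
Thus, for a small fixed $\varepsilon_1>0$,
\[
\tfrac d{dt}\big((h+\varepsilon_1x)z\big)\le-c(x^2+z^2)+C(D^2+|f|).
\]
Let $\mathcal E=E+\varepsilon_2(h+\varepsilon_1x)z$ with $\varepsilon_2>0$ small. By \eqref{id1} and \eqref{equiv}, $E/2\le\mathcal E\le2E$ and $\dot{\mathcal E}\le-c\mathcal E+C|f|$. Hence $E(t)\le4E_Ke^{-ct}+C\|\psi\|_\infty$. If $CA_K<1$, the level $4E_K+1$ is never reached.
\end{proof}

\subsection{Pointwise bounds and global existence}
From now on $\|\psi\|_\infty<A_K$.

\begin{proposition}\label{prop-point}
The quantities $\|w\|_\infty$ and $|q|$ have bounds that depend on the initial state but not on the interval of existence. For a global solution,
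\[
\limsup_{t\to\infty}\|w\|_\infty\le2\vt\limsup_{t\to\infty}|\log p|.
\]
\end{proposition}

\begin{proof}
Proposition \ref{prop-E} bounds $\log p$, $\log d$ and $\dot x$. Then \eqref{max} bounds $w$. So $T=e^{-w}$ lies between two positive constants $T_-$ and $T_+$.

\emph{Upper bound for $q$.} By \eqref{sa},
\[
T_t=d\,(T\Delta T-|\nabla T|^2-q\,y\cdot\nabla T)-3(\gamma-1)(dq+\dot x)T.
\]
For a constant $\ell$, the function $u=T-1-\frac\ell2(1-|y|^2)$ therefore satisfies
\begin{multline*}
u_t-dT\Delta u-d\big((2\ell-q)y-\nabla u\big)\cdot\nabla u\\
=d(q-\ell)\big(\ell|y|^2-3(\gamma-1)T\big)-3T\big(\gamma d\ell+(\gamma-1)\dot x\big).
\end{multline*}
Choose $\ell$ so large that $u(0)\le0$, $\ell\ge(3\gamma-1)T_+$ and $d\ell\ge|\dot x|$. Where $u>0$ we have $\ell|y|^2>\ell-2T$, and so $0\le\ell|y|^2-3(\gamma-1)T\le\ell$. The right side is then nonpositive on $\{u>0\}$ as long as $q\le\ell+T_-$. During that time (P1) gives $u\le0$, whence $q=-\partial_rT(1,t)\le\ell$. By continuity, $q\le\ell$ throughout.

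\emph{Lower bound for $q$.} Let $\varphi=e^m-e^{m|y|^2}$. Since $q\le\ell$, for a large constant $m$ we have
\[
\mathcal P\varphi=de^{m|y|^2}\big(6mT+(4m^2T-2mq)|y|^2\big)\ge1.
\]
Also $\mathcal Pw=3(\gamma-1)(dq+\dot x)$ is bounded above. By (P1), $w$ is at most a fixed multiple of $\varphi$, and this bounds $q$ from below.

\emph{Large times.} Suppose $\vt|\log p|\le\varepsilon$ for $t\ge t_0$. The function
\[
\varepsilon+\|V(t_0)\|_\infty\,(1+\varphi)\exp\big(-e^{-m}(t-t_0)\big)
\]
is a supersolution for $\mathcal P$, because $1+\varphi\le e^m$. By \eqref{V} it dominates $|V|$. Hence $\limsup\|w\|_\infty\le2\varepsilon$.
\end{proof}

\begin{proposition}\label{prop-exist}
Every state in $\D_K$ with $\bar\rho\in C^2(\overline B)$ generates a unique global solution.
\end{proposition}

\begin{proof}
Write \eqref{sys} as
\[
w_t=e^{g_0}\Delta w+g_1\,y\cdot\nabla w+g_2,\qquad \dot x=g_3,\qquad \dot z=g_4-f,
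\]
where $g_0=\log d-w$, and each $g_i$ depends continuously on $W\in C^1(\overline B)\times\R^2$. By Propositions \ref{prop-E} and \ref{prop-point}, there is $\Lambda$ such that $|g_i|\le\Lambda$ initially and along every solution with the given data.

Fix $t_1$. For $\widetilde W\in Y=C([0,t_1];C^1(\overline B)\times\R^2)$, truncate the $g_i(\widetilde W)$ at $\pm2\Lambda$. Let $\mathcal T\widetilde W$ solve the resulting linear problem with the given data. By (P2), $\mathcal T$ takes values in the closed convex set $\mathcal K\subset Y$ defined by a fixed H\"older bound on $\overline Q$.

For $\widetilde W\in\mathcal K$ the leading coefficients are equicontinuous. So $\mathcal T(\mathcal K)$ is bounded in $W^{2,1}_6\times\mathrm{Lip}^2$, and hence precompact in $Y$. Compactness and the uniqueness in (P2) show that $\mathcal T$ is continuous on $\mathcal K$. Schauder's theorem gives a fixed point. As long as $|g_i|<2\Lambda$, it solves \eqref{sys}, and so $|g_i|\le\Lambda$. By continuity, it solves \eqref{sys} on all of $[0,t_1]$.

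For uniqueness, let $U=W-W'$ be the difference of two solutions, and let $u=w-w'$. Then
\[
\|u_t-e^{g_0}\Delta u\|_2\lesssim(1+\|\Delta w'\|_3)\|U\|_{X_1}+|q-q'|,\qquad |q-q'|^2\lesssim\|\nabla u\|_2\|\Delta u\|_2.
\]
Testing with $-\Delta u$ and adding the two ODEs gives $\frac d{dt}\|U\|_{X_1}^2\lesssim(1+\|\Delta w'\|_3^2)\|U\|_{X_1}^2$. By Gronwall's lemma $U=0$. Since $t_1$ is arbitrary, the solution is global.
\end{proof}

\section{Time-periodic oscillations and their nonlinear asymptotic stability}\label{sec-per}

\begin{theorem}\label{thm-main}
For every $K>2$ there is $A_K>0$ such that the following holds whenever $\psi\in L^\infty(\T)$ and $\|\psi\|_\infty<A_K$.
\begin{enumerate}
\item For each $M\in[K^{-1},K]$, the system \eqref{model} has a $2\pi/\omega$-periodic solution $\mathbf s_\per[M,\psi]$ of mass $M$. It depends smoothly on $(M,\psi)$ and lies within $O(\|\psi\|_\infty)$ of the equilibrium. No other $2\pi/\omega$-periodic solution of mass $M$ meets $\D_K$.
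\item Every state in $\D_K$ with $\bar\rho\in C^2(\overline B)$ generates a unique global solution. Every global solution of mass $M$ that starts in $\D_K$ satisfies
\[
\|\mathbf s(t)-\mathbf s_\per[M,\psi](t)\|=O(e^{-\beta t})\quad\text{as }t\to\infty,
\]
with $\beta=\beta(M)$ given by \eqref{beta}.
\item Let $\mathcal M_\per$ be the set of states taken by the solutions in (1). There is $\eta_K>0$ such that all $C^2$ data within distance $\eta_K$ of $\mathcal M_\per\cap\D_{K/2}$, of whatever mass $M$, generate global solutions with $\operatorname{dist}(\mathbf s(t),\mathcal M_\per)=O(e^{-\beta(M)t})$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk-compare}
\normalfont
To obtain \cite[Theorem 5.3]{LW}, fix a mass or a compact range of masses. Choose $K$ so large that the corresponding equilibria lie in $\D_{K/4}$. For small amplitude $A$, the forcing $\psi(\cdot\,;A)$ is admissible and the periodic states lie in $\D_{K/2}$. All data near them lie in $\D_K$, so (1)--(3) apply, with no $o_A(1)$ loss in the rate. Smoothness in $A$ follows whenever $\psi(\cdot\,;A)$ is smooth in $A$, as for $A\cos\omega t$. Two points about the statement in \cite{LW} should be made explicit.

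(a) The norm displayed there omits the term $|\bar\rho(1)|$ of \eqref{norm}, which is the gas pressure. The proof there does measure it: it uses the $L^2$ norm of $\bar\rho-\bar\rho(1)$, and at fixed mass this gives a distance locally equivalent to \eqref{norm}. We need only that $\bar\rho(1)$ lie initially in $[K^{-1},K]$, with $K$ arbitrary. We do not claim an amplitude threshold independent of $K$.

(b) Uniqueness and part (3) are obtained there from the implicit function theorem and continuous dependence, so they are local in the state and in the mass. Here they hold on arbitrarily large sets $\D_K$. We also do not need the $C^{2+2\alpha}$ smallness assumed in \cite[Theorem 5.2]{LW}.
\end{remark}

Below, all constants are uniform for $M\in[K^{-1},K]$.

\subsection{Existence of the periodic solution}

\begin{proposition}\label{prop-per}
For small $\psi$, equation \eqref{abs} has a solution $W_\per\in H^1(\T;X_2)$ which is smooth in $(M,\psi)$ and satisfies $\|W_\per\|_{H^1(\T;X_2)}\le C\|\psi\|_\infty$.
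\end{proposition}

\begin{proof}
Fix $M_0$, and let $L_0$ be the operator $L$ for this mass. The periodic solution of $\dot W=L_0W+g$ is
\[
\mathcal Gg=\sum_{k\in\mathbb Z}e^{ik\omega t}(ik\omega-L_0)^{-1}\hat g_k.
\]
By \eqref{res} and Parseval's identity, $\mathcal G$ maps both $H^1(\T;X_0)$ and $L^2(\T;X_2)$ boundedly into $H^1(\T;X_2)$. We must solve
\[
W=\mathcal G\big((L(W)-L_0)W\big)-\mathcal G(f\mathbf e).
\]
Since $H^1(\T;X_2)\subset C(\T;Z)$, the chain rule shows that the right side is a smooth function of $(W,M,\psi)$ with values in $H^1(\T;X_2)$. At $(0,M_0,0)$ it vanishes, together with its derivative in $W$. The implicit function theorem gives $W_\per$, and $W_\per=0$ when $\psi=0$. By local uniqueness, finitely many such branches join to cover $[K^{-1},K]$.

It remains to check that $W_\per$ is a solution in our sense. By \eqref{sa},
\[
w_t\in H^1(\T;L^2)\cap L^2(\T;H^2\cap H^1_0)\subset C(\T;H^1_0)\subset C(\T;L^6).
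\]
Using \eqref{sa} again, $\Delta w\in C(\T;L^6)$, and so $w\in W^{2,1}_6$.
\end{proof}

\subsection{Local exponential stability}

\begin{proposition}\label{prop-loc}
There is $\delta>0$ such that, if $\|\psi\|_\infty\le\delta$ and a global solution has $\|W(t_0)\|_Z\le\delta$, then $U=W-W_\per$ satisfies
\[
\|U(t)\|_{X_1}\le Ce^{-\beta(t-t_0)}\|U(t_0)\|_{X_1},\qquad t\ge t_0.
\]
\end{proposition}

\begin{proof}
By \eqref{abs}, $\dot U=LU+G$ with
\[
G=(L(W)-L)U+\big(L(W)-L(W_\per)\big)W_\per.
\]
Let $\delta<r\le1$ be small, and consider an interval $[t_0,t_1]$ on which $\|W\|_Z\le r$. There $\|G\|_{X_0}\le Cr\|U\|_{X_2}$. Fix $r$ so small that this term is absorbed in Lemma \ref{lem-weight}. We obtain the asserted estimate on $[t_0,t_1]$.

Consequently $|\log p|\le C\|W\|_{X_1}\le C\delta$ on this interval, and \eqref{max} gives $\|W\|_Z\le C\delta$. If $C\delta<r$, then $\|W\|_Z$ never reaches $r$, and the estimate holds for all $t\ge t_0$.
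\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Proposition \ref{prop-per} gives the periodic solution, and Proposition \ref{prop-exist} gives global existence. Consider a global solution that starts in $\D_K$. By Proposition \ref{prop-E}, \eqref{equiv} and Proposition \ref{prop-point},
\[
\limsup_{t\to\infty}\big(|x|+|z|+\|w\|_\infty\big)\le C\|\psi\|_\infty^{1/2}.
\]
Averaging \eqref{id1} in time gives $\liminf_{t\to\infty}\|\nabla w\|_2^2\le C\|\psi\|_\infty$. These constants depend only on $K$. After decreasing $A_K$, there is therefore a time $t_0$ with $\|W(t_0)\|_Z\le\delta$, and Proposition \ref{prop-loc} applies. Since $w$ and $w_\per$ are bounded, $\|\mathbf s-\mathbf s_\per\|\le C\|W-W_\per\|_{X_0}$ for large $t$. This proves (2).

Two periodic solutions that converge to each other coincide, which completes (1). Finally, the mass is Lipschitz on bounded sets for the norm \eqref{norm}. So all states sufficiently close to $\D_{K/2}$ lie in $\D_K$, and (3) follows from (2). \qed

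\appendix
\section{The decay rate $\beta$, and comparison with previous results}\label{app}

\subsection{Location of the eigenvalues}

\begin{lemma}\label{lem-eig}
Every eigenvalue $\tau$ of $L$ satisfies $\Re\tau<-\beta$.
\end{lemma}

\begin{proof}
Suppose that $LW=\tau W$ with $W\ne0$ and $\Re\tau\ge-\beta\ge-\theta\lambda_1$. Apply $g\mapsto g-\vt\av g$ to the first component. The eigenvalue equation becomes
\[
(\tau-\kb\Delta)w=-\vt\tau\zeta,\qquad z=\tau x,\qquad P(\tau)x=\Omega\zeta,
\]
where $P(\tau)=\tau^2+2\nu\tau-s$.

The radial Dirichlet eigenfunctions $\sin(j\pi|y|)/|y|$ of $-\kb\Delta$ have eigenvalues $\lambda_j$. The projections of the constant $1$ on them have squared norms $c_j=6/(\pi j)^2$, and $\sum c_j=1$. Hence $\av w=-\vt\zeta\sum c_j\tau/(\tau+\lambda_j)$, and
\[
-3x=\zeta+\av w=\Phi(\tau)\zeta,\qquad \Phi(\tau)=1-\vt+\vt\sum_{j\ge1}\frac{c_j\lambda_j}{\tau+\lambda_j}.
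\]
If $\zeta=0$ then $W=0$. Therefore
\begin{equation}\label{char}
\Phi(\tau)P(\tau)=-3\Omega.
\end{equation}
Now $|\tau+\lambda_j|\ge(1-\theta)\lambda_j$, with strict inequality for $j\ge2$. So
\[
|\Phi|<1-\vt+\frac\vt{1-\theta}=\frac{3\Omega}{2\Omega+s},\qquad\text{and hence}\qquad |P|>2\Omega+s.
\]

If $\tau$ is real, then $\Phi>0$ and $P<-2\Omega-s$, that is, $\tau^2+2\nu\tau+2\Omega<0$. This forces $\nu^2>2\Omega$ and $\tau<-\beta_1$, a contradiction.

If $\tau$ is not real, take the imaginary part of $\Phi=-3\Omega/P$. Since $c_j\lambda_j=6\kb$,
\begin{equation}\label{im}
-\Re\tau=\nu+\frac{\vt\kb}\Omega\sum_{j\ge1}\frac{|P|^2}{|\tau+\lambda_j|^2}.
\end{equation}
Thus $-\lambda_1<\Re\tau<0$. The roots of $P$ are real, so $(\Im\tau)^2\le|P|$ and $|\tau+\lambda_j|^2\le\lambda_j^2+|P|$. The function $m\mapsto m^2/(\lambda_j^2+m)$ is increasing, and $|P|>2\Omega$. Hence \eqref{im} gives $-\Re\tau>\beta_1$, again a contradiction.
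\end{proof}

\subsection{Comparison with \cite{LW} and \cite{P}}\label{app-compare}
The rate in \cite[Theorem 4.1]{LW} is the minimum of three numbers and involves a parameter $\varepsilon\in(0,1)$. In our notation, the first two are $(1-\sqrt{1-\theta})\lambda_1$ and $\sqrt{2\varepsilon\Omega}$. The third is $\beta_1$ with its series term replaced by
\[
4(1-\varepsilon)^2\vt\Omega\kb\sum_{j\ge1}\big(\lambda_j^2+2(1-\varepsilon)\Omega\big)^{-1}.
\]
(The $O$-term in their formula abbreviates the remainder of this series; see \cite[Appendix B]{LW}.) Each of the three is at most the corresponding entry of \eqref{beta}.

Now let $\mu_l=0$, and let the diffusivity $\chi=\kb R_*^2$ tend to infinity with $\Omega,s,\gamma$ fixed. An eigenvalue with $\Re\tau\ge-1$ is then nonreal and has $|\Phi|\le1+o(1)$. By \eqref{char}, $|P|\ge3\Omega-o(1)$. Using this in \eqref{im} gives
\[
-\Re\tau\ge(1-o(1))\frac{\vt\Omega}{10\kb}=(1-o(1))\frac{\vt p_*}{10\rho_l\chi}.
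\]
So Prosperetti's nearly isothermal damping rate \cite{P} is asymptotically a lower bound. The bound in \cite[Appendix A]{LW} is $4/9$ of this value.

\begin{thebibliography}{99}

\bibitem{BV} Z.~Biro and J.~J.~L. Vel\'azquez, Analysis of a free boundary problem arising in bubble dynamics, \emph{SIAM J. Math. Anal.} 32 (2000), 142--171.

\bibitem{HLY} C.~Hao, T.~Luo and S.~Yang, Exponential stability of a free boundary problem with spherical symmetry for a gas bubble immersed in a bounded incompressible liquid, arXiv:2408.15587.

\bibitem{H} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LW1} C.-C. Lai and M.~I. Weinstein, Free boundary problem for a gas bubble in a liquid, and exponential stability of the manifold of spherically symmetric equilibria, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2207.04079.

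\bibitem{LW} C.-C. Lai and M.~I. Weinstein, Thermal relaxation toward equilibrium and periodically pulsating spherical bubbles in an incompressible liquid, arXiv:2305.03569.

\bibitem{Li} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{L} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{P} A.~Prosperetti, The thermal behaviour of oscillating gas bubbles, \emph{J. Fluid Mech.} 222 (1991), 587--616.

\bibitem{PCC} A.~Prosperetti, L.~A. Crum and K.~W. Commander, Nonlinear bubble dynamics, \emph{J. Acoust. Soc. Am.} 83 (1988), 502--514.

\bibitem{PSZ} J.~Pr\"uss, G.~Simonett and R.~Zacher, On normal stability for nonlinear parabolic equations, arXiv:0811.1784.

\bibitem{V} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}
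\end{document}
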